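# Strict monotonicity of conformal energies and the conformal dimension of hyperbolic Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilgrim and Thurston proved that the Ahlfors-regular conformal dimension of the Julia set of a hyperbolic postcritically finite rational map lies in the interval $[q_*,q^*]$ on which the asymptotic conformal energy $\overline E^q$ equals $1$. They conjectured that $\overline E^q$ is strictly decreasing, so that this interval is a point. We prove this for all such rational maps, and more generally for all expanding recurrent virtual graph endomorphisms carried by a surface. We also show that the conjecture fails without expansion.

## 1. Introduction

Let $\pi,\phi\colon G_1\rightrightarrows G_0$ be a virtual endomorphism of finite graphs: $\pi$ is a covering of degree $d$ and $\phi$ is continuous. We assume $F=\pi_1(G_0)\neq1$. The pair is *recurrent* if both graphs are connected and $\phi$ is $\pi_1$-surjective.

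The asymptotic energies $\overline E^q$, $1\le q\le\infty$, are continuous and non-increasing in $q$ [T2]. Call the pair *expanding* if $\overline E^\infty<1$. Equivalently, some iterate is homotopic to a forward-expanding pair. A recurrent expanding pair has a limit space $\mathcal J$, and $\{q:\overline E^q=1\}$ is a non-empty interval $[q_*,q^*]$.

### Previous results

* Pilgrim and Thurston [PT, Theorem A] proved $q_*\le\operatorname{ARCdim}\mathcal J\le q^*$. They conjectured that, for a recurrent pair, $\overline E^q$ is either constant or strictly decreasing [PT, Conjecture 1.1]. Park [P] restates the conjecture for branched coverings of the sphere.
* Nekrashevych [N1, N2] proved, in much greater generality, that the conformal dimension equals $\inf\{q:\theta_q<1\}$, where $\theta_q$ is a growth rate both of combinatorial moduli and of energies. For graphs this amounts to $\theta_q=\overline E^q$ and $\operatorname{ARCdim}\mathcal J=q^*$. It does not exclude $q_*<q^*$.
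* For hyperbolic postcritically finite rational maps, Park [P] proved that $\overline E^1=1$ if and only if $q^*=1$.
* Below the conformal dimension, combinatorial moduli are unbounded [BK, Corollary 3.7]. To obtain $q_*=q^*$ one needs them to grow exponentially.

### New results

Thicken $G_0$ to a compact oriented ribbon surface $S_0$, with its standard retraction $\kappa_0\colon S_0\to G_0$. Let $S_1\to S_0$ be the covering that extends $\pi$, with retraction $\kappa_1\colon S_1\to G_1$. Call $(\pi,\phi)$ *planar* if, for some thickening, there is an embedding $\iota\colon S_1\to S_0$ with $\kappa_0\iota\simeq\phi\kappa_1$.

**Theorem 1.** *If $(\pi,\phi)$ is planar, recurrent and expanding, then $q\mapsto\overline E^q$ is strictly decreasing on $[1,\infty]$. Consequently*
$$q_*=\operatorname{ARCdim}\mathcal J=q^*,$$
*and the conformal dimension is the unique solution of $\overline E^q=1$.*

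The virtual endomorphism of a Thurston map $f$ is planar, because $S^2\setminus f^{-1}(P_f)\subset S^2\setminus P_f$. So Theorem 1 applies to **every hyperbolic postcritically finite rational map**. It also applies to every Thurston map of hyperbolic type without Levy cycles, obstructed or not, since these have $\overline E^\infty<1$ (see [P, §1]).

Let $\operatorname{mod}_p(\Gamma_\delta,\mathcal V_N)$ be the level-$N$ combinatorial modulus of the curves in $\mathcal J$ of diameter at least $\delta$, as in [PT, §6].

**Corollary 2.** *Under the same hypotheses, if $1\le p<\operatorname{ARCdim}\mathcal J$ and $\delta$ is small, then $\operatorname{mod}_p(\Gamma_\delta,\mathcal V_N)$ grows exponentially in $N$.*

In §7 we give a recurrent, non-expanding counterexample to the conjecture as literally stated. For expanding pairs that are not planar, we prove strict decrease outside $[q_*,q^*]$ (Proposition 7), but we do not settle whether $q_*=q^*$.

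### Method

We suppose that $\overline E^p=\overline E^q=1$ with $p<q$. We call a homotopy class of loops *thick* if it carries a definite share of the $q$-modulus along a suitable sequence of levels. There are three cases: thick classes exist but never cross, two of them cross, or none exist. Each case leads to a contradiction.

Several ingredients have antecedents. Thick curves come from [BoK, BK], and the alternative between crossing and non-crossing thick curves from [HP]. Concentric annuli are used as in [BK, C]. Lemma 11 is a form of the $\ell^p$-contraction of [MNZ, N1]. Lemma 10 is modelled on Moore's triod theorem, and Proposition 12 uses coarse differentiation in the sense of [EFW].

## 2. Preliminaries

Until the example in §7, $(\pi,\phi)$ is recurrent and expanding. Iterating raises $\overline E^q$ to a fixed power and preserves the hypotheses and the limit space. So we may assume that $\phi$ is piecewise linear and $\lambda$-Lipschitz with $\lambda<1$. After making the edge lengths rational, rescaling and subdividing, every edge has length $1$.

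Let $T$ be the universal cover of $G_0$, and let $q'$ denote the exponent conjugate to $q$. Constants $C,c>0$ may change from line to line but do not depend on the levels $n,N$.

**Iterates.** We use the graphs $G_N$ and maps $\pi^N_n,\phi^N_n\colon G_N\to G_n$ of [PT, §2.5], and write $\pi^N,\phi^N$ when $n=0$. The maps $\pi^N_n$ are coverings, and $\phi^N_n$ is $\lambda^{N-n}$-Lipschitz. The identity
$$\pi^n\circ\phi^{n+N}_n=\phi^N\circ\pi^{n+N}_N \tag{1}$$
exhibits $G_{n+N}$ as the pullback of the covering $\pi^n$ along $\phi^N$. If $\psi\simeq\phi^N$, lifting the homotopy gives a map $\psi^{(n)}\simeq\phi^{n+N}_n$ that covers $\psi$ and is bijective on fibres.

**Paths.** For a path $\gamma$ in a graph, $|\gamma|$ is its length after tightening with fixed endpoints. For $\gamma$ in $G_N$ put $|\gamma|_n=|\phi^N_n\gamma|$. The *size* of $\gamma$ is the diameter of a lift of $\phi^N\gamma$ to $T$. A loop $\gamma$ in $G_N$ is *essential* if $\phi^N\gamma$ is not null-homotopic. The *traffic* $t_\gamma(e)$ of an edge path is the number of times it crosses $e$. Traffic is summed over collections of paths.

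Two maps to a graph are *$a$-close* if they are joined by a homotopy whose tracks $\tau$ satisfy $|\tau|\le a$.

**Energies.** For $1<q<\infty$ and piecewise linear $\psi$,
$$E^q_q(\psi)^q=\operatorname*{ess\,sup}_y\sum_{\psi(x)=y}|\psi'(x)|^{q-1},$$
and $E^q_q[\psi]$ is the infimum over the homotopy class. We use the following results of D. Thurston [T1, T2]; see also [PT, §§4, 7].

* **(E1)** $E^q_q$ is submultiplicative and unchanged by lifting to covers. Moreover $\overline E^q=\lim_N E^q_q[\phi^N]^{1/N}=\inf_NE^q_q[\phi^N]^{1/N}>0$.
* **(E2)** $E^q_q[\psi]=\sup_\gamma\|t_{\psi\gamma}\|_{q'}/\|t_\gamma\|_{q'}$. Here $\gamma$ ranges over weighted finite unions of cyclically reduced loops, and $\psi\gamma$ is cyclically reduced before its traffic is computed.

We also use two elementary facts.

* **(D)** Let $\mathcal F$ be a non-empty set of non-zero vectors in $\mathbb N^E$, with $E$ finite. Put $b=\min\{\|\rho\|_q:\rho\ge0,\ \langle\rho,t\rangle\ge1\text{ for all }t\in\mathcal F\}$. Then $1/b=\min\|\mathbb E\,t\|_{q'}$, over random elements $t$ of $\mathcal F$ taking finitely many values. This is the minimax theorem applied to the finitely many minimal elements of $\mathcal F$.
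* **(S)** Split the rows of a non-negative matrix into blocks. If all row and column sums of block $i$ are at most $a_i$, then the matrix has norm at most $\|(a_i)\|_s$ on $\ell^s$. Indeed, block $i$ has norm at most $a_i$ by Schur's test.

**Lemma 3.** *If $(\pi,\phi)$ is planar, there are a constant $K$ and embeddings $j_N\colon G_N\to S_0$ such that $\kappa_0j_N$ is $K$-close to $\phi^N$ for all $N$.*

*Proof.* Let $S_i\to S_0$ extend $\pi^i$, with retraction $\kappa_i\colon S_i\to G_i$. By compactness, $\kappa_0\iota$ is $K_1$-close to $\phi\kappa_1$ for some $K_1$. This homotopy identifies $S_{i+1}$ with the pullback of $S_i\to S_0$ along $\iota$. Hence $\iota$ lifts to an embedding $\iota_i\colon S_{i+1}\to S_i$ with $\kappa_i\iota_i$ $K_1$-close to $\phi^{i+1}_i\kappa_{i+1}$.

Let $j_N$ be the restriction of $\iota_0\cdots\iota_{N-1}$ to $G_N$. Apply these homotopies in the order $i=0,1,\dots$. The $i$-th is post-composed with $\phi^i$, so $K=K_1/(1-\lambda)$ works. ∎

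In the planar case, $\widehat G_N$ denotes the preimage of $j_N(G_N)$ in the universal cover $\widetilde S_0$.

## 3. Admissible metrics

This section does not use planarity. Fix $1<q<\infty$.

A *metric* on $G_N$ is a non-negative function $\rho$ on its edges. Put $\ell_\rho(\gamma)=\langle\rho,t_\gamma\rangle$. Call $\rho$ *$r$-admissible* if
$$\ell_\rho(\gamma)\ge|\gamma|_0-r\qquad\text{for every edge path }\gamma .$$
Let $m_q(N,r)$ be the least $\ell^q$-norm of an $r$-admissible metric. It is non-increasing in $r$. Put $m_q(N)=m_q(N,1)$.

Applying admissibility to high powers of a loop $\gamma$ shows that $\ell_\rho(\gamma)$ is at least the cyclically reduced length of $\phi^N\gamma$. In particular, every random essential loop $\gamma$ in $G_N$ satisfies
$$m_q(N)\,\|\mathbb E\,t_\gamma\|_{q'}\ge1. \tag{2}$$

**Lemma 4.** *If $\rho$ is $r$-admissible on $G_N$, there is a map $\psi\colon G_N\to G_0$, $(r+1)$-close to $\phi^N$, that sends each edge $e$ at constant speed to a path of length at most $\rho(e)$.*

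*Proof.* Let $\Phi\colon\widetilde G_N\to T$ lift $\phi^N$, and let $d_\rho$ be the $\rho$-distance on $\widetilde G_N$. For a vertex $x$, define a function on $T$ by
$$u_x(z)=\sup_y g_y(z),\qquad g_y(z)=\operatorname{dist}(z,\Phi y)-d_\rho(x,y),$$
where $y$ ranges over vertices. Admissibility gives $\operatorname{dist}(z,\Phi x)\le u_x(z)\le\operatorname{dist}(z,\Phi x)+r$. So $u_x$ has a minimum point $c_x$, and $\operatorname{dist}(c_x,\Phi x)\le r$.

We claim that $u_x(z)=u_x(c_x)+\operatorname{dist}(z,c_x)$. The inequality $\le$ holds because $u_x$ is $1$-Lipschitz. For the converse, take $z'\in(c_x,z)$ at distance $\varepsilon$ from $c_x$, and take $y$ with $g_y(z')>u_x(c_x)-\varepsilon$. Then $g_y(c_x)<g_y(z')+\varepsilon$, so $\Phi y$ lies in the component of $T\setminus\{z'\}$ containing $c_x$. Hence
$$g_y(z)=g_y(z')+\operatorname{dist}(z',z)>u_x(c_x)+\operatorname{dist}(z,c_x)-2\varepsilon ,$$
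which proves the claim.

Thus $c_x$ is unique, and so it depends equivariantly on $x$. Evaluating $|u_x-u_{x'}|\le d_\rho(x,x')$ at $c_x$ and at $c_{x'}$ gives $\operatorname{dist}(c_x,c_{x'})\le d_\rho(x,x')$. Extend $x\mapsto c_x$ linearly over edges and pass to the quotient. ∎

For this $\psi$, let $P(e',e)$ be the length that $\psi^{(n)}(e')$ spends in $e$, where $e'$ is an edge of $G_{n+N}$ and $e$ is an edge of $G_n$. The rows lying over an edge $\bar e$ of $G_N$ form a block with row and column sums at most $\rho(\bar e)$. By (S),
$$\|P\|_{\ell^q\to\ell^q}=\|P^{\mathsf T}\|_{\ell^{q'}\to\ell^{q'}}\le\|\rho\|_q. \tag{3}$$

**Lemma 5.** $m_q\big(n+N,\ s+\lambda^n(2r+4)\big)\le m_q(n,s)\,m_q(N,r)$.

*Proof.* Let $\sigma$ be $s$-admissible on $G_n$, and let $\rho,\psi,P$ be as above. The $P\sigma$-length of an edge path $\gamma$ is the $\sigma$-length of $\psi^{(n)}\gamma$. Tighten the latter path and discard the partial edges at its ends. This gives a possibly constant edge path whose lifted endpoints are within $r+2$ of those of $\phi^{n+N}_n\gamma$. Thus $\ell_{P\sigma}(\gamma)\ge|\gamma|_0-\lambda^n(2r+4)-s$. Now apply (3). ∎

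The next lemma is a variant of a result of [N2]. We prove the form we need.

**Lemma 6.** *For every $r>0$, we have $m_q(N,r)\ge(\overline E^q)^N$ and $m_q(N,r)^{1/N}\to\overline E^q$.*

*Proof.* For $\gamma$ as in (E2) and admissible $\rho$,
$$\|t_{\phi^N\gamma}\|_{q'}\le\|t_{\phi^N\gamma}\|_1\le\ell_\rho(\gamma)\le\|\rho\|_q\|t_\gamma\|_{q'}.$$
With (E1) and (E2), this gives the lower bound.

Given $\theta>\overline E^q$, choose $k$ and $\psi\simeq\phi^k$ with $E^q_q(\psi)\le\theta^k$. The map
$$\psi_j=\psi\circ\psi^{(k)}\circ\dots\circ\psi^{((j-1)k)}$$
has energy at most $\theta^{jk}$. As in Lemma 3, it is $K_2$-close to $\phi^{jk}$ with $K_2$ independent of $j$. So $\rho(e)=\int_e|\psi_j'|$ is $2K_2$-admissible. Jensen's inequality and a change of variables give
$$\|\rho\|_q^q\le\int|\psi_j'|^q\le C\theta^{jkq}.$$
Apply Lemma 5 with $s=r/2$ and with $n$ in a fixed interval of $k$ sufficiently large integers. This yields $m_q(N,r)\le C\theta^N$ for all large $N$. ∎

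Two standard monotonicity properties of discrete moduli now reduce the problem to the value $1$.

**Proposition 7.** *If $1<p<q<\infty$ and $\overline E^p=\overline E^q=\theta$, then $\theta=1$.*

*Proof.* Let $M_q(N)$ be the minimum of $\sum\rho^q$ over metrics that give length at least $1$ to every edge path with $|\gamma|_0\ge2$. For such a metric $\rho$, cutting a path into pieces with $|\cdot|_0\in[2,3]$ shows that $3\rho$ is $3$-admissible. Hence $\frac13m_q(N,3)\le M_q(N)^{1/q}\le m_q(N)$, and
$$M_q(N)^{1/N}\to(\overline E^q)^q. \tag{4}$$
Optimal metrics are at most $1$, so $M_q\le M_p$. Thus $\theta^q\le\theta^p$, and $\theta\le1$.

From a path with $|\gamma|_0\ge2$, erase inessential closed subpaths until none remain. Then pass to a minimal subpath with $|\cdot|_0\ge2$. The result has size at most $3$. Its visits to a given vertex yield distinct points of one $F$-orbit in $T$, so its traffic is at most $C$.

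By (D), $M_q^{-q'/q}=\min\sum_e(\mathbb E\,t_\gamma(e))^{q'}$ over random paths of this kind. Since $p'>q'$, we get $M_p^{-p'/p}\le CM_q^{-q'/q}$. So $\theta^{q'}\le\theta^{p'}$, and $\theta\ge1$. ∎

## 4. Thick types

By Proposition 7 and monotonicity, it suffices to refute the following assumption, which is in force in §§4–6:

> $(\pi,\phi)$ is planar, and $\overline E^p=\overline E^q=1$ for some $1<p<q<\infty$.

Write $m=m_q$. By Lemma 6, $m(N,r)$ and $m_p(N,r)$ are at least $1$ and are subexponential in $N$ for fixed $r$. There are an infinite set $\mathcal N\subset\mathbb N$ and a constant $C_0$ with
$$m(j)\le C_0\,m(N)\qquad\text{for all }N\in\mathcal N,\ j\le N. \tag{5}$$
Indeed, take the record times of $m$ if it is unbounded, and all $N$ otherwise. Let $\rho_j$ be a $1$-admissible metric on $G_j$ of norm $m(j)$.

A *bouquet* in $G_N$ is a finite tuple of essential edge loops, its *petals*, based at a common vertex. Its *type* is the corresponding tuple in $F\setminus\{1\}$, obtained by applying $\phi^N$, up to simultaneous conjugation. A type with one entry is a *class*.

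By recurrence, there is a cellular map $G_0\to G_1$ whose composition with $\phi$ is homotopic to the identity. It lifts to cellular maps $G_N\to G_{N+1}$ that preserve types. Their traffic matrices have uniformly bounded row and column sums. In particular, every type occurs at every level.

Let $b_h(N)$ be the least $\ell^q$-norm of a metric on $G_N$ that gives total length at least $1$ to every bouquet of type $h$. Then $b_h(N)\le m(N)$. Pulling metrics back by the maps just described gives
$$b_h(N)\le C\,b_h(N+1). \tag{6}$$

There are countably many types. Shrink $\mathcal N$ so that $b_h(N)/m(N)$ converges along $\mathcal N$ for every $h$. Call $h$ *thick* if the limit is positive. By (6),
$$h\text{ not thick}\quad\Longrightarrow\quad b_h(N-n)/m(N)\to0\ \text{ along }\mathcal N,\text{ for each fixed }n. \tag{7}$$

By (D), $h$ is thick exactly when, for all large $N\in\mathcal N$, there is a random bouquet $\alpha$ of type $h$ in $G_N$ with
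$$\|\mathbb E\,t_\alpha\|_{q'}\le C/m(N). \tag{8}$$
Each petal has size at most $\ell_{\rho_N}(\alpha)+3$, and (8) gives $\mathbb E\,\ell_{\rho_N}(\alpha)\le C$. By Markov's inequality and conditioning, **we may assume in (8) that the petals have size bounded independently of $N$**.

**Lemma 8.** *Let $h$ be thick. There are constants $C,D$ such that, for every $n\ge1$, there is a random bouquet $\beta$ of type $h$ in $G_n$, with reduced petals, satisfying:*

1. *$\|\mathbb E\,t_\beta\|_{q'}\le C$;*
2. *every petal has size at most $D$;*
3. *$\mathbb P(\beta\text{ crosses }e)\le Cn^{-1/q'}$ for every edge $e$;*
4. *the bouquet $\pi^n\beta$ in $G_0$ always has thick type.*

*Proof.* Fix $n$, take $N\in\mathcal N$ large, and take $\alpha$ as in (8). Apply Lemma 4 to $\rho_{N-n}$ and lift. This gives $\psi^{(n)}\colon G_N\to G_n$, which is $2$-close to $\phi^N_n$.

Tighten the petals of $\psi^{(n)}\alpha$. Suppose the base point is interior to an edge. Sliding it along that edge changes only the length spent in that edge, and changes it affinely. So we can slide it to an endpoint without increasing this length. Call the resulting bouquet $\beta$.

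Then $t_\beta\le P^{\mathsf T}t_\alpha$, so property 1 follows from (3), (5) and (8). In the universal cover of $G_n$, each petal of $\beta$ lies within distance $3$ of the corresponding petal of $\phi^N_n\alpha$. This gives property 2.

*Property 3.* Let $x$ be the midpoint of $e$. For $j\le n$ and $z\in G_N$ put
$$u_j(z)=\operatorname{dist}(\phi^N_jz,\ \phi^n_jx).$$
These functions are $1$-Lipschitz, and $u_i\le\lambda^{j-i}u_j$ for $i\le j$. Fix $k$ with $8\lambda^k<1/4$. We may assume $n\ge k$. Let $j$ run over $k,2k,\dots,Jk$, where $J=\lfloor n/k\rfloor$. The sets $A_j$ of edges on which $3\le u_j\le8$ are pairwise disjoint. Put
$$\sigma=\sum_j\mathbf 1_{A_j}\cdot(\rho_{N-j}\circ\pi^N_{N-j}).$$

By (1), $\phi^N_j$ maps each fibre of $\pi^N_{N-j}$ injectively into a fibre of $\pi^j$. A ball of radius $8$ in $G_j$ meets such a fibre in boundedly many points. So $A_j$ has boundedly many edges over each edge of $G_{N-j}$. With (5), this gives $\|\sigma\|_q\le CJ^{1/q}m(N)$.

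Suppose $\beta$ crosses $e$. Then some petal of $\alpha$ has a point where $u_j\le3$ for all $j$. For each $j$, that petal also has a point where $u_j>8$. Otherwise its image in $G_0$ would lie in a ball of radius $1/4$, and it would be inessential. So it contains an edge path $\gamma$ in $A_j$ with $|\gamma|_j\ge3$.

By (1), $|\gamma|_j=|\pi^N_{N-j}\gamma|_0$, so $\ell_\sigma(\gamma)\ge2$. Therefore
$$2J\,\mathbb P(\beta\text{ crosses }e)\le\mathbb E\,\ell_\sigma(\alpha)\le CJ^{1/q}.$$

*Property 4.* By property 1, the expected length of $\beta$ is bounded in terms of $n$. So, with probability at least $3/4$, the type of $\pi^n\beta$ lies in a finite set that is independent of $N$. By (1), this is also the type of $\pi^N_{N-n}\alpha$. The probability that it equals a given $h'$ is therefore at most
$$b_{h'}(N-n)\,d^n\,\|\mathbb E\,t_\alpha\|_{q'}.$$
If $h'$ is not thick, this tends to $0$ by (7) and (8). For large $N$, the type is thus thick with probability at least $1/2$. Condition on this event. This at most doubles the bounds in properties 1 and 3. ∎

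## 5. The cases with thick classes

If $F$ is not cyclic, give $S_0$ a hyperbolic metric with geodesic boundary, so that $\widetilde S_0\subset\mathbb H^2$. Two classes, possibly equal, *cross* if they have representatives whose axes intersect transversally. If $F$ is cyclic, no classes cross.

For a finite graph $Z$ with a combinatorial immersion $\nu_0\colon Z\to G_0$, let $Z^n$ be the pullback of $\pi^n$ along $\nu_0$. Let $\nu_n\colon Z^n\to G_n$ be the projection. The number of edges of $Z^n$ over an edge of $G_n$ is bounded independently of $n$.

### Case A: thick classes exist, and no two cross

The geodesics of thick classes are then simple, and pairwise disjoint or equal. So all thick classes are powers of finitely many classes. This also holds when $F$ is cyclic. Represent these finitely many classes by an immersed disjoint union of circles $Z\to G_0$.

Apply Lemma 8 to a thick class, and cyclically reduce the random loop $\beta$. By property 4, $\beta$ lifts to a loop that covers a circle $w$ of $Z^n$. Since $\beta$ is essential, $w$ has length at least $\lambda^{-n}$.

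The expected traffic of the lift is a constant $a_w$ on each such circle. By property 1,
$$a_w^{q'}\lambda^{-n}\le\|\mathbb E\,t_\beta\|_{q'}^{q'}\le C.$$
Hence $\|\mathbb E\,t_\beta\|_\infty\le C\lambda^{n/q'}$. Since $p'>q'$, interpolation shows that $\|\mathbb E\,t_\beta\|_{p'}$ decays exponentially. By (2), $m_p(n)$ grows exponentially, a contradiction.

### Case B: two thick classes cross

**Lemma 9.** *There are non-abelian finitely generated subgroups $H_1,\dots,H_l$ of $F$, with $l\ge1$, such that:*

1. *every free basis of each $H_i$ has thick type;*
2. *every non-abelian subgroup generated by a tuple of thick type is conjugate into some $H_i$.*

*Proof.* Let $\mathcal X$ be the set of thick classes that cross a thick class. Consider finite sets $\mathcal C\subset\mathcal X$ in which every member crosses a member. Each component $X_i$ of the union of the geodesics of $\mathcal C$ fills an open subsurface $Y_i$ with geodesic frontier. The $Y_i$ are disjoint, and $\pi_1X_i\to\pi_1Y_i$ is onto.

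When $\mathcal C$ grows, so does $\bigcup Y_i$. A strict increase either adds at least $2\pi$ to the area, or keeps the area and removes a frontier geodesic. So we can fix $\mathcal C$ such that every geodesic of $\mathcal X$ lies in some $Y_i$. Put $H_i=\pi_1Y_i$.

*Proof of 2.* Let $H$ be such a subgroup. Every non-trivial element of $H$ has thick class, by (8) applied to a word in the petals. Choose a filling closed geodesic in the convex core of $\mathbb H^2/H$. Its class is thick and crosses itself, so it belongs to $\mathcal X$. Its preimage in $\mathbb H^2$ is connected and $H$-invariant. That preimage lies in one component of the preimage of some $Y_i$, and so $H$ stabilizes this component.

*Proof of 1.* Let $g_1,\dots,g_k$ be a basis of $H_i$, and let $\widetilde X$ be the component of the preimage of $X_i$ stabilized by $H_i$. Represent the classes of $\mathcal C$ lying in $X_i$ by elements $c$ with axes $A_c\subset\widetilde X$, and fix one of them, $c_0$. Since $\widetilde X$ is connected, for each $g_j$ there is a finite chain of translates
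$$A_{c_0},\quad v_1A_{c_1},\quad v_2A_{c_2},\quad\dots,\quad g_jA_{c_0}$$
in which consecutive axes cross. Fix these chains.

For large $N\in\mathcal N$, choose independent random loops $\gamma_c$ of class $c$ and bounded size, satisfying (8). Lift $\gamma_c$ to $\hat\gamma_c\colon\mathbb R\to\widehat G_N$ with $\hat\gamma_c(t+1)=c\,\hat\gamma_c(t)$. The image in $T$ of each period has bounded diameter and meets the axis of $c$ in $T$. Fix a base point $o\in T$. After an integer shift of the parameter, the image of $\hat\gamma_c[a,a+1]$ is within bounded distance of $c^ao$ for all $a\in\mathbb Z$.

Replace each $vA_c$ in a chain by $v\hat\gamma_c$. Consecutive curves have linked endpoints on $\partial\mathbb H^2$, so they meet at a vertex. Their four endpoints are distinct, so they meet at parameters bounded independently of $N$.

Following the chain gives a path from $\hat\gamma_{c_0}(0)$ to $g_j\hat\gamma_{c_0}(0)$ whose projection to $G_N$ has traffic at most $C\sum_ct_{\gamma_c}$. These projections form a random bouquet of type $(g_1,\dots,g_k)$ satisfying (8). ∎

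Let $Z_i$ be the finite core of $T/H_i$, and put $Z=\bigsqcup Z_i$. We now construct a random cellular map $\chi\colon Z\to Z^n$ with
$$\phi^n\nu_n\chi\simeq\nu_0,\qquad\|\tau\|_{q'}\le C,\qquad\|\tau\|_\infty\le Cn^{-1/q'}, \tag{9}$$
where $\tau=\mathbb E\sum_{e}t_{\chi(e)}$.

Collapsing a maximal tree of $Z_i$ gives a rose and a basis of $H_i$. Apply Lemma 8 to this basis to get a bouquet $\beta$. Its petals generate a non-abelian group, and $\pi^n$ is $\pi_1$-injective. By property 4 and Lemma 9, $\pi^n\beta$ lifts to some $T/H_j$. So $\beta$ lifts to the pullback of $\pi^n$ over $T/H_j$.

That pullback is $Z_j^n$ with trees attached. Collapse these trees, which replaces each petal by a subpath. Then erase from each petal the closed subpaths that $\phi^n\nu_n$ maps to null-homotopic loops.

These operations preserve the type and increase neither traffic nor size. Afterwards, the visits of a petal to a vertex of $Z^n$ give distinct points of one $F$-orbit in a subset of $T$ of diameter at most $D$. So the traffic of each petal is bounded by a constant. Compose with the collapse of $Z_i$ to its rose, for each $i$. Properties 1 and 3 of Lemma 8 then give (9).

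Since $p'>q'$, we can now fix $n$ with $\|\tau\|_{p'}\le\frac12$.

By (1), $Z^{j+n}\to Z^n$ is the pullback of $\pi^j$ along $\phi^n\nu_n$. By the homotopy in (9), $\chi$ therefore lifts to a random map $\chi_j\colon Z^j\to Z^{j+n}$ that is bijective on fibres and satisfies
$$\phi^{j+n}_j\,\nu_{j+n}\,\chi_j\simeq\nu_j .$$
Put $Q(e',e)=\mathbb E\,t_{\chi_j(e)}(e')$. The rows lying over an edge $\bar e$ of $Z^n$ form a block with row and column sums at most $\tau(\bar e)$. By (S), $Q$ has norm at most $\frac12$ on $\ell^{p'}$.

Start with a homotopically non-trivial loop in $Z$. Apply independent copies of $\chi_0,\chi_n,\dots,\chi_{(k-1)n}$ in turn, and project to $G_{kn}$. This gives a random essential loop $\gamma$ with $\|\mathbb E\,t_\gamma\|_{p'}\le C2^{-k}$. By (2), $m_p(kn)\ge c\,2^k$, a contradiction.

## 6. The case without thick classes

In this case all essential loops can be made long at negligible cost. Planarity then allows only boundedly many directions of efficient travel from each point. Averaging along these directions produces a cheaper metric.

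Regard a positive metric $\rho$ on $G_N$ as a length structure. Let $s\ge1$ and $L>0$, and let $\psi\colon G_N\to G_0$ be $s$-close to $\kappa_0j_N$. The *chord* of a path in $T$ is the geodesic joining its endpoints. Call a path $\gamma$ in $G_N$ *$(s,L)$-straight* if

* its $\rho$-length is at most $L$, and
* a lift of $\psi\gamma$ to $T$ stays within distance $s$ of its chord, and this chord has length at least $10s$.

The *direction* of $\gamma$ is the initial segment of length $s$ of the chord, projected to $G_0$.

**Lemma 10.** *There is a constant $K_0$, depending only on $G_0$, with the following property. If every essential loop has $\rho$-length greater than $2L$, then the $(s,L)$-straight paths starting at any given point have at most $K_0$ directions.*

*Proof.* Let $\kappa\colon\widetilde S_0\to T$ lift $\kappa_0$, and let $\hat\psi\colon\widehat G_N\to T$ be the equivariant lift of $\psi$ within distance $s$ of $\kappa$. Lift the paths so that they start at one point $z\in\widehat G_N$, and put $o=\hat\psi z$. Their directions end at points at distance $s$ from $o$, which we call *tips*. The tips are the leaves of their convex hull. Since $T$ has bounded valence, it suffices to bound the number of branch vertices of this hull.

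At each branch vertex $w$, choose three edges of the hull and three straight paths whose tips lie beyond these edges. Note that $\operatorname{dist}(w,o)\le s$. Fix a non-integer $R\in(6s,7s)$. The set $\Delta_w=\kappa^{-1}(\overline B(w,R))$ is a closed disc. The parts of $\partial\Delta_w$ beyond the midpoints of the three chosen edges are three disjoint arcs.

Under $\kappa$, each chosen path starts within $2s$ of $w$ and ends at distance at least $8s$ from $w$. Stop it at the first point $\xi$ with $\operatorname{dist}(\kappa\xi,w)=R$. Some point $y$ of its chord is within $2s$ of $\kappa\xi$. Then $\operatorname{dist}(y,w)>4s$, so $y$ lies past the tip on the chord. Neither the segment from the tip to $y$ nor the segment from $y$ to $\kappa\xi$ contains $w$. So $\xi$ lies on the arc that corresponds to the tip.

The three stopped paths thus form a connected set $Y_w\subset\Delta_w$ that meets all three arcs.

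Suppose some $g\ne1$ in $F$ carries $w$ and its three edges to another branch vertex $w'$ and its three edges. Then $gY_w$ and $Y_{w'}$ lie in the same disc and meet the same three boundary arcs. They must intersect. Otherwise these two sets and a point outside the disc, each joined to the three arcs, would give a planar graph with a $K_{3,3}$ minor.

Hence $z$ is joined to $gz$ by a path of $\rho$-length at most $2L$, contrary to the hypothesis. So the number of branch vertices is at most the number of triples of half-edges at a common vertex of $G_0$. ∎

**Lemma 11.** *For every $\delta>0$ there is $n$ with the following property. If $\omega$ is a reduced path in $G_0$ of length $s\ge d^n$, then its lifts $\omega_1,\dots,\omega_{d^n}$ to $G_n$ satisfy*
$$\big\|(|\omega_v|_0)_v\big\|_q\le\delta s.$$

*Proof.* Extend $\omega$ to an edge path $\omega'$ with at most $s+2$ edges. Let $\sigma$ realize $m_p(n)$. Then $|\omega_v|_0\le\ell_\sigma(\omega'_v)+3$. At each step, the $d^n$ lifts cross distinct edges. Minkowski's inequality therefore bounds the $\ell^p$-norm by
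$$(s+2)m_p(n)+3d^n\le6s\,m_p(n).$$
The $\ell^\infty$-norm is at most $\lambda^ns$. So the $\ell^q$-norm is at most $(6m_p(n))^{p/q}\lambda^{n(1-p/q)}s$. Since $m_p(n)$ is subexponential, the coefficient of $s$ tends to $0$. ∎

**Proposition 12.** *There are $n$ and $A>1$ such that the following holds for all $N$ and all $r\ge1$. If $\rho$ is $r$-admissible on $G_N$ and every essential loop has $\rho$-length greater than $Ar$, then*
$$m(N+n,Ar)\le\tfrac12\|\rho\|_q .$$

*Proof.* Take $n$ from Lemma 11 with $\delta=1/(4K_0)$. Choose integers $B$ and $J$ with
$$\varepsilon:=\frac{11}B+\frac BJ\le\frac1{4d^n}.$$
Put $s_j=B^j(d^n+K+2)\,r$, with $K$ from Lemma 3, and define $A$ by $Ar=3s_J$.

By approximation we may assume $\rho>0$. Take $\psi$ from Lemma 4. It is $1$-Lipschitz for $\rho$ and is $s_0$-close to $\kappa_0j_N$. Let $\bar\rho$ be the lift of $\rho$ to $G_{N+n}$.

*The new metric.* Let $0\le j<J$ and $z\in G_{N+n}$. Consider the directions of the $(s_j,s_{j+1})$-straight paths starting at $\pi^{N+n}_Nz$. Lift each to a path $\omega$ in $G_n$ starting at $\psi^{(n)}z$, and put
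$$W_j(z)=\max_\omega|\omega|_0/s_j .$$
If there are no such directions, put $W_j(z)=0$. By Arzelà–Ascoli, $W_j$ is upper semicontinuous. By Lemmas 10 and 11, its $\ell^q$-norm on each fibre of $\pi^{N+n}_N$ is at most $K_0\delta=\frac14$.

Define
$$\rho'(e)=\int_e\Big(\varepsilon+\frac1J\sum_{j<J}W_j\Big)\,d\bar\rho .$$
Minkowski's integral inequality, applied over each edge of $G_N$, gives $\|\rho'\|_q\le\frac12\|\rho\|_q$. It remains to show that $\rho'$ is $Ar$-admissible.

*Good and bad blocks.* Let $\gamma$ be an edge path in $G_{N+n}$, parametrized by $\bar\rho$-length. Identify the universal cover of $G_n$ with $T$ via $\pi^n$. Let $x(t)$ be a lift of $\psi^{(n)}\gamma(t)$ to $T$, and let $\Phi\colon T\to T$ lift $\phi^n$. Both $x$ and $\Phi$ are $1$-Lipschitz.

Discard a final piece of $\gamma$ of length less than $s_J$, so that the remaining length $\Lambda$ is a multiple of $s_J$. Cut $[0,\Lambda]$ into consecutive blocks of length $s_j$, and let $V_j$ be the sum of the chord lengths of $x$ over these blocks. Then
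$$\Lambda\ge V_0\ge V_1\ge\dots\ge V_J\ge0.$$

Fix $j<J$ and write $s=s_j$. A block of length $s_{j+1}$ is *good* if $x$ stays within distance $s$ of its chord on that block, and *bad* otherwise. In a bad block, some multiple of $s$ is mapped to distance more than $s/2$ from the chord. Since $T$ is a tree, that block contributes more than $s$ to $V_j-V_{j+1}$. So the bad blocks have total length at most $B(V_j-V_{j+1})$.

*The estimate on a good block.* Let $I$ be a good block, with chord $y\colon[0,U]\to T$ parametrized by length. We claim that
$$\int_IW_j(\gamma(t))\,dt\ge\operatorname{dist}(\Phi y(0),\Phi y(U))-11s. \tag{10}$$
We may assume $U\ge11s$.

For $u\le U-10s$, let $\vartheta(u)$ be the last time in $I$ at which $x$ equals $y(u)$. After that time, $x$ stays on the side of $y(u)$ containing $y(U)$, and hence within distance $s$ of $y[u,U]$. So the rest of the block projects to an $(s_j,s_{j+1})$-straight path, whose direction is given by $y[u,u+s]$. Therefore
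$$W_j(\gamma(\vartheta(u)))\ge\operatorname{dist}(\Phi y(u),\Phi y(u+s))/s .$$

Also $\vartheta(u')-\vartheta(u)\ge u'-u$ for $u'>u$. So the left side of (10) is at least
$$\frac1s\int_0^{U-10s}\operatorname{dist}(\Phi y(u),\Phi y(u+s))\,du.$$
Group the values of $u$ by their residue modulo $s$ and apply the triangle inequality. This loses at most $s$ at the beginning of the chord and at most $10s$ at its end, which proves (10).

*Conclusion.* Summing over good and bad blocks gives
$$\operatorname{dist}(\Phi x(0),\Phi x(\Lambda))\le\int_0^\Lambda W_j(\gamma(t))\,dt+\frac{11\Lambda}B+B(V_j-V_{j+1}).$$
Average over $j<J$. The last terms telescope and contribute at most $B\Lambda/J$. So the average of the right side is at most $\ell_{\rho'}(\gamma)$.

Restore the discarded piece, and recall that $\psi$ is $(r+1)$-close to $\phi^N$. We obtain
$$|\gamma|_0\le\ell_{\rho'}(\gamma)+s_J+2(r+1)\le\ell_{\rho'}(\gamma)+Ar .\qquad∎$$

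### Case C: no class is thick

For $r\ge1$ put
$$a(r)=\sup_{k\ge0}\ \limsup_{N\in\mathcal N}\frac{m(N-k,r)}{m(N)} .$$
This function is non-increasing, and $a(1)\le C_0$ by (5).

Take $n$ and $A$ from Proposition 12, and fix $r$ and $k$. Start with an optimal $r$-admissible metric on $G_{N-k-n}$. A loop whose class has cyclically reduced length greater than $Ar$ already has length greater than $Ar$ in this metric. For each of the finitely many remaining classes $h$, add $2Ar$ times a metric realizing $b_h(N-k-n)$. By (7), this adds $o(m(N))$ to the norm.

Proposition 12 now gives
$$m(N-k,Ar)\le\tfrac12\,m(N-k-n,r)+o(m(N)).$$
Hence $a(Ar)\le a(r)/2$. It follows that $a(r)\le Cr^{-\zeta}$ for some $\zeta>0$.

On the other hand, for large $j$, Lemma 5 gives
$$m(N)\le m(j,\tfrac12)\;m(N-j,\lambda^{-j}/8).$$
Divide by $m(N)$ and let $N\to\infty$ in $\mathcal N$. This yields $1\le C\,m(j,\frac12)\,\lambda^{\zeta j}$. So $m(j,\frac12)$ grows exponentially, a contradiction.

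**Proof of Theorem 1.** Cases A, B and C are exhaustive, so the assumption of §4 is false. By Proposition 7, the non-increasing function $\overline E^q$ is constant on no non-trivial interval. It is therefore strictly decreasing, and $q_*=q^*$. The common value is $\operatorname{ARCdim}\mathcal J$ by [PT, Theorem A]. ∎

## 7. Growth of moduli, and the role of expansion

**Proof of Corollary 2.** Combinatorial modulus is non-increasing in $p$, so we may assume $p>1$. Then $\overline E^p>1$ by Theorem 1.

The cover $\mathcal V_N$ consists of the preimages, under the projection $\phi^\infty_N\colon\mathcal J\to G_N$, of the $\frac13$-neighbourhoods of the edges. By [PT, §2.7], there are maps $\sigma_N\colon G_N\to\mathcal J$ and a constant $K_3$ such that $\phi^\infty_N\sigma_N$ is $K_3$-close to the identity for all $N$.

Let $N$ be large, and let $\gamma$ be an edge path in $G_N$ with $|\gamma|_0\ge2$. The projection of $\sigma_N\gamma$ to $G_0$ has diameter at least $\frac14$. By uniform continuity, $\sigma_N\gamma\in\Gamma_\delta$ for all sufficiently small $\delta$, independently of $N$.

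Given weights on $\mathcal V_N$ that are admissible for $\Gamma_\delta$, assign to each edge the sum of the weights of the edges within distance $K_3+1$ of it. This metric gives $\gamma$ length at least $1$, and its $\ell^p$-norm is at most $C$ times that of the weights. Thus $M_p(N)\le C\operatorname{mod}_p(\Gamma_\delta,\mathcal V_N)$. Now apply (4). ∎

**Example.** *There is a recurrent virtual endomorphism for which $\overline E^q$ is neither constant nor strictly decreasing.*

Let $G_0$ be a rose with loops $a$ and $b$. Let $\pi$ be the connected covering of degree $4$ with monodromy $a=(1)(234)$ and $b=(12)(34)$. Define $\phi$ as follows.

* Vertices $1,3$ go to the base point, and vertices $2,4$ go to the midpoint of $b$.
* Each of the two $b$-cycles goes once around $b$ at constant speed.
* The $a$-loop at vertex $1$ goes isometrically onto $a$.
* The other three $a$-edges go at constant speed to shortest paths in $b$.

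This pair is recurrent. Give $b$ length $1$ and $a$ length $L$, which does not affect $\overline E^q$. Then
$$E^q_q(\phi)^q\le\max\{1,\ 2^{2-q}+3(2L)^{1-q}\}.$$
Taking $L$ large shows that $\overline E^q\le1$ for $q>2$.

At every level, $a$ has a lift of degree one that maps onto $a$. So $\overline E^q\ge1$ for all $q$, and hence $\overline E^q=1$ on $[2,\infty]$. On the other hand, $G_n$ contains $2^n$ disjoint cycles that each map once around $b$. So $\overline E^1\ge2$.
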